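\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\gen#1{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Collapsing Baumslag-Solitar Triangles]{A Short Proof that Triangles of Baumslag-Solitar Groups Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allcock determined which triangles of Baumslag-Solitar groups are
developable, provided that some parameter divides its partner. We give
a short proof of his theorem. The collapse is read off from an action
on cosets, and the exceptional triangles are handled by mapping them to
a semidirect product and an amalgam. No reduction to coprime parameters
is needed. We also prove his accompanying theorem that the collapsed
group is often finite and solvable.
\end{abstract}

\maketitle

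Fix nonzero integers $a,\dots,f$, and let
\[
G=G(a,b;c,d;e,f)=
\bigl\langle x,y,z \bigm| (x^a)^y=x^b,\ (y^c)^z=y^d,\ (z^e)^x=z^f\bigr\rangle,
\]
where $g^h=h^{-1}gh$. Each relation, with the two generators it
involves, presents a Baumslag-Solitar group; call these $B_{xy}$,
$B_{yz}$ and $B_{zx}$. They are the vertex groups of a triangle of
groups with edge groups $\gen x$, $\gen y$, $\gen z$, trivial face group
and direct limit $G$. We call $G$ \emph{developable} if all three inject
into it. The parameters come in three pairs of \emph{partners}, whose
ratios we denote by
\[
r=b/a,\qquad s=d/c,\qquad t=f/e.
\]
Rotating $x,y,z$ rotates the three pairs, and replacing $x$ by $x^{-1}$
exchanges $e$ with $f$. So if some parameter divides its partner, we can
arrange that $t\in\Z$.

The oldest example of collapse is Hirsch's observation, recorded in
\cite{Higman}, that $G(1,2;1,2;1,2)=1$. Finiteness theorems for
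$a=c=e=1$ were proved by Mennicke \cite{Mennicke}, Schenkman
\cite{Schenkman} and Jabara \cite{Jabara}, among others, and Post
\cite{Post} treated groups with $e=1$. Our purpose is to simplify the
proof of the general result, which is due to Allcock
\cite[Theorem~1]{Allcock}.

\begin{theorem}
\label{thm-main}
If some parameter divides its partner, then the following are
equivalent:
\begin{enumerate}
\item[(i)] $G$ is developable;
\item[(ii)] $x$, $y$ and $z$ have infinite order in $G$;
\item[(iii)] either $r=s=t=-1$, or after a rotation of the three pairs
\begin{equation}
\label{eq-special}
s,t\in\{\pm1\},\qquad s^e=1,\qquad t^{b-a}=1.
\end{equation}
\end{enumerate}
\end{theorem}

Running through the four choices of $(s,t)$ turns (iii) into Allcock's
list of five special cases:
\begin{align*}
&G(a,-a;c,-c;e,-e),\\
&G(a,b;c,c;e,e),\\
&G(a,b;c,c;e,-e)&&\text{with $b-a$ even},\\
&G(a,b;c,-c;e,e)&&\text{with $e$ even},\\
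&G(a,b;c,-c;e,-e)&&\text{with $e$ and $b-a$ even}.
\end{align*}
Condition (iii) is unaffected by exchanging partners or negating a pair,
so it includes the variants of these cases that he leaves implicit. We
also prove his second theorem \cite[Theorem~2]{Allcock}, which describes
the result of the collapse.

\begin{theorem}
\label{thm-finite}
Suppose that each parameter is coprime to its partner and that none of
$r,s,t$ is $\pm1$. Then $G$ has a finite quotient $Q$ through which
every quotient with $x,y,z$ of finite order factors. The group $Q'$ is
nilpotent of class at most $2$, so $Q$ is solvable. If some parameter is
$\pm1$, then $G=Q$.
\end{theorem}

The proof of theorem~\ref{thm-main} in \cite{Allcock} has two stages.
For coprime partners, it uses an explicit relation with iterated
exponents, followed by a study of the remaining cases. Common factors
are then removed one at a time by splitting $G$ as an amalgam. This
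requires knowing how the vertex groups intersect in $G$, which is proved
by induction using their centralizers.

We replace the explicit relation by a picture. Suppose $t\in\Z$,
$r\neq\pm1$ and $x$ has infinite order. Then the cosets
$\gen{y,z}x^{-n}$ form a copy of $\Z$. Powers of $y$ act on suitable
subgroups of this line as dilations, while $z^e$ fixes half of the line
pointwise. So $z^e$ cannot conjugate one dilation to a different one.
This works for arbitrary signs and common factors, so the second stage
disappears. The special cases are settled directly by two homomorphisms.

Several ideas are borrowed. It was Allcock who saw that the collapse
comes from forcing a power of $x$ into $\gen{y,z}$, whose elements
commensurate $\gen y$; see \cite[Lemmas~3, 4 and~8]{Allcock}. Recording
the factor by which an element rescales a commensurated cyclic group is
the familiar device of the modular homomorphism, as in
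\cite{Kropholler}. For $G(1,-1;1,-1;1,-1)$, our
lemma~\ref{lem-semidirect} resembles the use of three dihedral quotients
in \cite{Szechtman}. Our debts in section~\ref{sec-finite} are described
there. No result of these papers is assumed.

Beyond elementary group theory we need two standard facts
\cite[Ch.~IV, \S2]{LS}. First, the base of an HNN extension embeds in
it. Thus in $B_{xy}$ both generators have infinite order and
$\gen x\cap\gen y=1$, as one sees with the help of the map to $\Z$ that
kills $x$. Second, the factors of an amalgamated free product embed in
it, and a nonempty product of elements taken alternately from the two
factors, none lying in the amalgamated subgroup, is nontrivial.

\section{The collapse}
\label{sec-collapse}

In this section we find what is forced on the parameters when the
generators of $G$ have infinite order. We say that a statement holds for
\emph{sufficiently divisible} $n$ if it holds for all multiples of some
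positive integer. For each $k\in\Z$, iterating the first relation gives
\begin{equation}
\label{eq-dilation}
(x^n)^{y^k}=x^{nr^k}\qquad\text{for sufficiently divisible $n$;}
\end{equation}
multiples of $(ab)^{|k|}$ will do. The same holds after rotation.

\begin{lemma}
\label{lem-key}
Suppose $t\in\Z$, $r\neq\pm1$, and $x$ has infinite order in $G$. Then
$s^e=1$. In particular, $s=\pm1$.
\end{lemma}

\begin{proof}
Let $H=\gen{y,z}\leq G$. We first show that the cosets $P_n=Hx^{-n}$,
$n\in\Z$, are distinct. Otherwise $x^m\in H$ for some $m\neq0$. By the
rotated form of \eqref{eq-dilation}, any word in $y,z$ conjugates $y^i$
to a power of $y$, for sufficiently divisible $i$. So
$(y^i)^{x^m}=y^j$ for some $i\neq0$ and some $j$. Conjugating a
sufficiently divisible power of $x$ by both sides of this equation gives
$r^i=r^j$, so $i=j$. Thus $y^i$ commutes with $x^m$. Now
\eqref{eq-dilation}, with $n$ a multiple of $m$, gives $r^i=1$, which is
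a contradiction.

Next we let $G$ act on the right cosets of $H$. Put $w=z^e$. Since
$w^x=w^t$ and $t$ is an integer, we have $x^{-n}w=w^{t^n}x^{-n}$ for
$n\geq0$. By \eqref{eq-dilation} we have $x^{-n}y^k=y^kx^{-nr^k}$ for
sufficiently divisible $n$. As $w$ and $y$ lie in $H$, these equations
give
\begin{align*}
P_n\,w&=P_n&&\text{for all $n\geq0$},\\
P_n\,y^k&=P_{nr^k}&&\text{for each $k$ and sufficiently divisible $n$}.
\end{align*}
Choose an even $k\neq0$, divisible enough that $(y^k)^w=y^l$ with
$l=ks^e$. Then $r^k>0$ and $y^kw=wy^l$. So for sufficiently divisible
$n>0$,
\[
P_{nr^k}=P_n\,y^kw=P_n\,wy^l=P_{nr^l}.
\]
Therefore $r^k=r^l$, so $k=l$ and $s^e=1$.
\end{proof}

The other parity condition in \eqref{eq-special} is easier.

\begin{lemma}
\label{lem-parity}
Suppose $s,t\in\{\pm1\}$ and $z$ has infinite order in $G$. Then
$t^{b-a}=1$.
\end{lemma}

\begin{proof}
Put $v=z^{2e}$ and $k=|c|$. Then $v^x=v^t$, and $v$ commutes with $y^k$
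because $z^2$ does. Conjugating $v$ by both sides of
$(x^{a^k})^{y^k}=x^{b^k}$ therefore gives $t^{a^k}=t^{b^k}$. Since
$a^k\equiv a$ and $b^k\equiv b$ modulo $2$, we get $t^a=t^b$.
\end{proof}

\section{The special cases}
\label{sec-special}

In this section we show that the vertex groups survive in the cases
listed in (iii), and then deduce theorem~\ref{thm-main}. To show that a
vertex group injects into $G$, we are free to map $G$ onward to a more
convenient group.

\begin{lemma}
\label{lem-semidirect}
If $s,t\in\{\pm1\}$ and $t^{b-a}=1$, then $B_{yz}$ injects into $G$.
\end{lemma}

\begin{proof}
Since $s=\pm1$, the elements $z$ and $z^{-1}$ act in the same way on
$y^c$. So $y\mapsto y$, $z\mapsto z^t$ defines an automorphism $\sigma$
of $B_{yz}$, and $\sigma^2=\sigma^{b-a}=1$. In
$B_{yz}\rtimes\gen\sigma$ we have $(\sigma^a)^y=\sigma^a=\sigma^b$ and
$(z^e)^\sigma=z^f$. Sending $x$ to $\sigma$ thus defines a homomorphism
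$G\to B_{yz}\rtimes\gen\sigma$ that induces the identity on $B_{yz}$.
\end{proof}

\begin{lemma}
\label{lem-amalgam}
If \eqref{eq-special} holds, then $G$ is developable.
\end{lemma}

\begin{proof}
By lemma~\ref{lem-semidirect}, $B_{yz}$ injects into $G$. In particular,
$z$ has infinite order in $G$. Since $s^e=1$, the group
\[
K=\gen{u,z\mid u^z=u^s,\ z^e=1}
\]
is a semidirect product $\Z\rtimes\Z/e$. Form the amalgam
$A=B_{xy}*_{y^c=u}K$. The three relations of $G$ hold in $A$, the last
because $z^e=z^f=1$. So $G$ maps to $A$, and it follows that $B_{xy}$
injects into $G$.

The subgroups $\gen x\leq B_{xy}$ and $\gen z\leq K$ meet $\gen u$
trivially, so they generate their free product $\Z*\Z/e$ in $A$. Since
$f=\pm e$, the subgroup $\gen{z^e}$ is normal in $B_{zx}$, and the
quotient is exactly this free product. Hence the kernel of
$B_{zx}\to G$ lies in $\gen{z^e}$. It is trivial because $z$ has
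infinite order in $G$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
Clearly (i) implies (ii). Also, (iii) implies (i): if \eqref{eq-special}
holds we use lemma~\ref{lem-amalgam}, and if $r=s=t=-1$ then partners
have the same parity, so lemma~\ref{lem-semidirect} applies to each of
the three vertex groups.

Now assume (ii). If none of $r,s,t$ is $\pm1$, we arrange that $t\in\Z$
and obtain a contradiction from lemma~\ref{lem-key}. If some but not all
of them are $\pm1$, we rotate so that $t=\pm1$ and $r\neq\pm1$. Then
lemmas~\ref{lem-key} and~\ref{lem-parity} give \eqref{eq-special}. If
all of them are $\pm1$, then either all are $-1$ or we can rotate so
that $s=1$. In the latter case \eqref{eq-special} holds because $b-a$ is
even. So (ii) implies (iii).
\end{proof}

\begin{remark}
The divisibility hypothesis enters only through the equation
$P_nw=P_n$ in lemma~\ref{lem-key}. We do not address Allcock's question
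about what happens when no parameter divides its partner.
\end{remark}

\section{Finite quotients}
\label{sec-finite}

Here we prove theorem~\ref{thm-finite}, whose hypotheses we now assume.
Groups generated by three abelian subgroups, each normalizing the one
before, were studied by Schenkman \cite{Schenkman}, and Jabara
\cite{Jabara} has sharper results in the cyclic case. The normal
subgroups below, and their use in bounding the orders of the generators,
come from \cite[Lemma~11]{Allcock}. Our only change is to get nilpotence
by intersecting these subgroups, which makes the conjugation formulas of
\cite[Lemma~12]{Allcock} unnecessary. We write $[g,h]=g^{-1}g^h$.

\begin{lemma}
\label{lem-quotient}
Let $\Gamma$ be a quotient of $G$ in which $x,y,z$ have finite order.
Then $\Gamma$ is finite, $\Gamma''$ is central in $\Gamma'$, and
$\Gamma$ satisfies
\begin{equation}
\label{eq-order}
x^{(b-a)^2(b^k-a^k)}=1,\qquad\text{where $k=|d-c|$,}
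\end{equation}
as well as the two rotations of this relation.
\end{lemma}

\begin{proof}
Being conjugate, $x^a$ and $x^b$ generate the same subgroup of the
finite cyclic group $\gen x$. This subgroup contains $x$ because $a$ and
$b$ are coprime. So $y$ normalizes $\gen x$, and likewise $z$ normalizes
$\gen y$ and $x$ normalizes $\gen z$. These three subgroups therefore
permute with one another, and $\Gamma=\gen x\gen y\gen z$ is finite.

Let $N_y$ be the normal closure of $y$ in $\gen{x,y}$. It is generated
by the groups $\gen y^{x^i}$, each of which is normalized by
$\gen z^{x^i}=\gen z$. So $N_y$ is normal in $\Gamma$. Its commutator
subgroup $N_y'$ is then normal too, and it is cyclic because it lies in
$\gen x$. A cyclic group has abelian automorphism group, so $\Gamma'$
centralizes $N_y'$. We define $N_z$ and $N_x$ by rotation, and the same
conclusions hold for them.

Since $[x,y]\in N_x\cap N_y$, and similarly for the other pairs,
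\[
\Gamma'\leq(N_x\cap N_y)(N_y\cap N_z)(N_z\cap N_x).
\]
Any two of these normal factors, distinct or not, lie together in one of
$N_x$, $N_y$, $N_z$. Hence $\Gamma''\leq N_x'N_y'N_z'$, which $\Gamma'$
centralizes.

Finally, $x^{b-a}=[x^a,y]$ lies in $N_y$, so
$v=x^{(b-a)^2}=[x^{a(b-a)},y]$ lies in $N_y'$. It therefore commutes
with $y^{d-c}=[y^c,z]\in\Gamma'$. This gives
$v^{a^k}=(v^{a^k})^{y^k}=v^{b^k}$, which is \eqref{eq-order}. The
rotated relations follow in the same way.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-finite}]
Let $Q$ be the quotient of $G$ by \eqref{eq-order} and its rotations.
The exponents in these relations are nonzero because none of $r,s,t$ is
$\pm1$, so $x,y,z$ have finite order in $Q$. By
lemma~\ref{lem-quotient}, $Q$ is finite, $Q'$ is nilpotent of class at
most $2$, and every quotient in which $x,y,z$ have finite order factors
through $Q$.

If some parameter is $\pm1$, we may arrange that $t\in\Z$. Since
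$r,s\neq\pm1$, lemma~\ref{lem-key} shows that $x^n=1$ in $G$ for some
$n>0$. Then $z^{e^n}=(z^{e^n})^{x^n}=z^{f^n}$, so $z$ has finite order
because $t\neq\pm1$. The same argument passes from $z$ to $y$. Thus
lemma~\ref{lem-quotient} applies to $G$ itself, and $G=Q$.
\end{proof}

\end{document}
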